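\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{notations}{Notations}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The cubic Dirac--Coulomb equation]{Global well-posedness and scattering for the 3D cubic Dirac--Coulomb equation in the critical Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional massless Soler and Thirring models with a Coulomb potential $-\nu/|x|$, $|\nu|<\sqrt3/2$, are globally well-posed and scatter for all small data in the scale-invariant space $\dot H^1$. No symmetry or angular regularity is assumed. For the same couplings we prove the Klainerman--Machedon bilinear estimate for the Dirac--Coulomb flow, and local well-posedness for large $H^1$ data and any mass. The number $\sqrt3/2$ is the true threshold: for $\sqrt3/2<|\nu|<1$, generic data in the domain of the operator admit no strong solution.
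\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the cubic Dirac equation in the field of a point charge,
\begin{equation}\label{NLD}
\begin{cases}
i\partial_t\psi=\D_\nu\psi+m\beta\psi+N(\psi),\\
\psi(0)=\psi_0,
\end{cases}
\qquad \D_\nu=-i\alpha\cdot\nabla-\frac{\nu}{|x|},
\end{equation}
where $\psi\colon\R\times\R^3\to\C^4$ and $m,\nu\in\R$. In terms of the Pauli matrices $\sigma_j$ we take
\[
\alpha_j=\begin{pmatrix}\sigma_j&0\\0&-\sigma_j\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix};
\]
any other representation is unitarily equivalent to this one. The nonlinearity is a combination of the Soler and Thirring interactions,
\[
N(\psi)=c_S\langle\psi,\beta\psi\rangle\beta\psi+c_T\Big(|\psi|^2\psi-\sum_{j=1}^3\langle\psi,\alpha_j\psi\rangle\alpha_j\psi\Big),\qquad c_S,c_T\in\R .
\]
For $m=0$ both the equation and the $\dot H^1$ norm are invariant under $\psi\mapsto\lambda^{1/2}\psi(\lambda t,\lambda x)$.

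For $\nu=0$ the small data problem is well understood. Local well-posedness in $H^s$, $s>1$, goes back to \cite{EV}. Small $H^1$ data with additional angular regularity were treated in \cite{MNNO}. Without angular regularity the endpoint $L^2_tL^\infty_x$ Strichartz estimate is false, and the null structure of $N$ has to be used. The critical problem was solved by Bejenaru and Herr \cite{BH} for $m\neq0$ and by Bournaveas and Candy \cite{BC} for $m=0$, using null frame spaces. A proof by bilinear Fourier restriction is given in \cite{CH}.

For equations with a potential $V$, the global results \cite{C,CD,DO} assume symmetry or angular regularity of the data. They also need $|x||V|$ to be summable over dyadic shells, which the Coulomb potential violates both at the origin and at infinity.

The dispersive theory of $\D_\nu$ began with the smoothing estimates of \cite{CS} and the Strichartz estimates with angular loss of \cite{CSZ,Dan}. The angular loss was recently removed in \cite{CDXZ}, for non-endpoint exponents. The nonlinear results \cite{CdSN,Dan} are local in time and concern Hartree interactions. Danesi \cite{Dan} leaves the case of a local cubic interaction as an open problem, even for short times and above the critical regularity.

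There are three obstacles. First, solutions behave like $|x|^{\gamma-1}$ at the origin, with $\gamma=\sqrt{1-\nu^2}$, so no $L^p_tL^\infty_x$ estimate holds at any regularity. Second, the potential is of long range and is not a perturbation of the free flow. Third, it breaks the translation and Lorentz invariance on which \cite{BH,BC,CH} rely. We first prove a bilinear estimate for the linear flow, and then solve the nonlinear problem at the critical regularity.

\begin{notations}
The product $\langle\cdot,\cdot\rangle$ is antilinear in its first argument. We put $A_R=\{R\le|x|<2R\}$. Sums and suprema in $\lambda,\mu,R,L$ run over $2^{\mathbb Z}$. Implicit constants may depend on $\nu,c_S,c_T$.

A \emph{solution} on an interval $I$ is a function in $C(I;\dot H^1)$ that satisfies \eqref{NLD} in distributions. Uniqueness is proved among \emph{admissible} solutions (Definition \ref{def:adm}). These include every solution with $|\psi(t,x)|\le h(t)+C|x|^{-a}$ for some $h\in L^2_{loc}(I)$ and $0\le a<\frac12$.
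\end{notations}

Our linear result extends the null form estimate of Klainerman and Machedon \cite{KM}, in its spinorial form, to the Dirac--Coulomb flow.

\begin{theorem}[Bilinear estimate]\label{thm:bil}
Let $|\nu|<\frac{\sqrt3}2$. Then
\[
\big\|\langle e^{-it\D_\nu}f,\beta e^{-it\D_\nu}g\rangle\big\|_{L^2(\R\times\R^3)}\lesssim\|f\|_{L^2}\|g\|_{\dot H^1}.
\]
\end{theorem}

The following is the main result of the paper.

\begin{theorem}[Global well-posedness and scattering]\label{thm:gwp}
Let $|\nu|<\frac{\sqrt3}2$ and $m=0$. There is $\varepsilon>0$ such that, for every $\psi_0\in\dot H^1(\R^3;\C^4)$ with $\|\psi_0\|_{\dot H^1}\le\varepsilon$, problem \eqref{NLD} has a unique admissible solution $\psi\in C(\R;\dot H^1)$. The map $\psi_0\mapsto\psi$ is Lipschitz into $L^\infty(\R;\dot H^1)$. Moreover there are $\psi^{\pm}\in\dot H^1$ such that
\[
\lim_{t\to\pm\infty}\|\psi(t)-e^{-it\D_\nu}\psi^{\pm}\|_{\dot H^1}=0 .
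\]
\end{theorem}

For short times the mass and the size of the data are arbitrary.

\begin{theorem}[Large data]\label{thm:lwp}
Let $|\nu|<\frac{\sqrt3}2$ and $m\in\R$. Every point of $H^1(\R^3;\C^4)$ has a neighbourhood $\mathcal U$ for which there is $T>0$ with the following property. For $\psi_0\in\mathcal U$, problem \eqref{NLD} has a unique admissible solution $\psi\in C([-T,T];H^1)$, and $\psi_0\mapsto\psi$ is Lipschitz.
\end{theorem}

For $\frac{\sqrt3}2<|\nu|<1$ we let $\D_\nu$ be the distinguished self-adjoint extension. Its domain is larger than $H^1$, and the natural critical norm is $\|\D_\nu\psi\|_{L^2}$. The results above do not extend to this range.

\begin{theorem}[Non-existence]\label{thm:ill}
Let $\frac{\sqrt3}2<|\nu|<1$, $m\in\R$ and $(c_S,c_T)\ne(0,0)$. Endow $\operatorname{dom}\D_\nu$ with the graph norm. For $\psi_0$ in an open dense subset of $\operatorname{dom}\D_\nu$ and for every $T>0$, no $\psi\in C([0,T];\operatorname{dom}\D_\nu)$ satisfies \eqref{NLD} in distributions on $(0,T)\times(\R^3\setminus\{0\})$.
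\end{theorem}

\begin{remark}
In \cite{Dan} the cubic term is written $\langle\beta\psi,\psi\rangle\psi$. We need the Lorentz covariant form, as do the critical results for $\nu=0$. We do not treat $|\nu|=\frac{\sqrt3}2$. Nor do we treat long times for $m\ne0$, where $\D_\nu+m\beta$ has infinitely many eigenvalues if $\nu\neq0$.
\end{remark}

Let us describe the proof, which uses no Strichartz estimate. The Coulomb potential does not affect the conservation of the Dirac current. Following the integral curves of this current, we reduce bilinear estimates to a bound for one spinor component along all curves of speed at most one. That bound is false for $\nu\ne0$, because a curve may rest at the singularity. We show that it holds up to a time-independent error of size $|x|^{-1/2}$, square summable over dyadic shells, and local smoothing absorbs this error.

To obtain the bound we represent the solution by an integral over the backward light cone, with the Coulomb phase inserted along each ray. The phase is singular on rays through the nucleus. We regularize it on a scale that depends on the frequency and on the position of the vertex. All frequency decompositions are in time, so they commute with the equation.

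Several ingredients come from other settings. Light cone representations with parallel transport were used in \cite{EM,KR}. The change of variables along a moving vertex is Pallard's \cite{P}, from the Vlasov--Maxwell system. The integral curves of the current are the Bohmian trajectories, see \cite{TT}. Our resolvent estimate follows the commutator method in Besov spaces of \cite{JP}. A different logarithmic gauge is used in \cite{CDXZ}, and balance laws are used in \cite{Li} to prove bilinear estimates for the free Dirac equation.

Section \ref{sec:prel} contains the spinor algebra, the local smoothing estimates and the function spaces. In Section \ref{sec:lin} we prove the linear estimates, including Theorem \ref{thm:bil}. Theorems \ref{thm:gwp}, \ref{thm:lwp} and \ref{thm:ill} are proved in Section \ref{sec:nl}.

\section{Preliminaries}\label{sec:prel}

\subsection{Weyl spinors and null structure}
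For $a,b\in\C^2$ let
\[
a^\sharp=(-\bar a_2,\bar a_1),\qquad a\wedge b=\langle a^\sharp,b\rangle=a_1b_2-a_2b_1 .
\]
The map $\sharp$ is antilinear, anticommutes with each $\sigma_j$, and has square $-1$. We have
\begin{equation}\label{fierz}
\sum_j\langle a,\sigma_ja\rangle\sigma_j=2aa^*-|a|^2,\qquad (a\wedge b)c+(b\wedge c)a+(c\wedge a)b=0 .
\end{equation}
Write $\psi=(\psi_+,\psi_-)$ and put $u_1=\psi_+$, $u_2=\psi_-^\sharp$, $z=u_1\wedge u_2$. With $H_\nu=-i\sigma\cdot\nabla-\nu/|x|$, equation \eqref{NLD} becomes
\begin{equation}\label{sys}
\begin{aligned}
i\partial_tu_1&=H_\nu u_1-(m+2c_S\operatorname{Re}z+2c_Tz)\,u_2^\sharp,\\
i\partial_tu_2&=H_{-\nu}u_2-(m+2c_S\operatorname{Re}z+2c_Tz)\,u_1^\sharp .
\end{aligned}
\end{equation}
The cubic terms are thus combinations of the real trilinear maps
\[
Q(a,b,c)=(a\wedge b)\,c^\sharp\qquad\text{or}\qquad Q(a,b,c)=\overline{(a\wedge b)}\,c^\sharp .
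\]

For $v\in\R^3$ with $|v|\le1$, define the seminorm $|a|_v=\langle a,(1-\sigma\cdot v)a\rangle^{1/2}\le\sqrt2|a|$. For $\phi\neq0$ let $v_\phi=\langle\phi,\sigma\phi\rangle/|\phi|^2\in\mathbb S^2$. Then
\begin{equation}\label{null}
|\phi|^2|a|_{v_\phi}^2=2|\phi\wedge a|^2,\qquad |a\wedge b|\le|a|_v|b|+|a||b|_v .
\end{equation}
The equality follows from the first identity in \eqref{fierz}. For the inequality, choose a unit spinor $e$ with $v=|v|v_e$. Then $|a\wedge e|\le|a|_v$, and we apply the second identity in \eqref{fierz} with $c=e$.

\subsection{Equivalence of norms and local smoothing}
Except in Subsection \ref{sec:ill}, we assume $|\nu|<\frac{\sqrt3}2$. We write $H=D+V$ for either of $H_{\pm\nu}$, with $D=-i\sigma\cdot\nabla$. In this range $H$ is self-adjoint with domain $H^1$ (see \cite[Section 4.3.3]{T}, \cite{ELS}). Hardy's inequality, the closed graph theorem and scaling give
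\begin{equation}\label{equiv}
\big\||x|^{-1}f\big\|_{L^2}\le2\|\nabla f\|_{L^2}\simeq\|Hf\|_{L^2}.
\end{equation}
So $H\colon\dot H^1\to L^2$ is an isomorphism, and $e^{-itH}$ acts boundedly on $\dot H^1$.

Apply \eqref{equiv} to $(|x|+\epsilon)^{-\delta}f$. For small $\delta$ the commutator is absorbed by the left side. Letting $\epsilon\to0$, we find $\delta\in(0,\frac1{10}]$, fixed from now on, such that
\begin{equation}\label{weighted}
\big\||x|^{-1-\delta}f\big\|_{L^2}\lesssim\big\||x|^{-\delta}Hf\big\|_{L^2},\qquad f\in H^1 .
\end{equation}

Let $\|\phi\|_{LE}=\sup_RR^{-1/2}\|\phi\|_{L^2(\R\times A_R)}$. The first assertion below is \cite[Theorem 3]{Dan}; we also need its inhomogeneous version.

\begin{lemma}\label{lem:LE}
We have $\|e^{-itH}f\|_{LE}\lesssim\|f\|_{L^2}$. If $F\in L^2_{t,x}$ is supported in $I\times A_R$ with $I$ bounded, the retarded and advanced solutions of $(i\partial_t-H)\phi=F$ satisfy $\|\phi\|_{LE}\lesssim R^{1/2}\|F\|_{L^2_{t,x}}$.
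\end{lemma}

\begin{proof}
By Plancherel's theorem in time and Kato's smoothing theorem, it suffices to show
\[
\|1_{A_R}(H-z)^{-1}1_{A_{R'}}\|\lesssim(RR')^{1/2},\qquad R,R'>0,\quad z\notin\R .
\]
By scaling we take $|z|=1$. Let $\chi\in C_c^\infty(\R\setminus\{0\})$ be real and even, and equal to $1$ on $[\frac12,2]$. We have $|(1-\chi^3(\tau))/(\tau-z)|\lesssim|\tau|^{-1}$. Also $|x|^{-1}\lesssim|H|$, by \eqref{equiv} and operator monotonicity. This settles the term $(1-\chi^3(H))(H-z)^{-1}$.

Let $A=-i(x\cdot\nabla+\frac32)$ and $E_j=1_{[j,j+1)}(A)$. Since $e^{-i\tau A}He^{i\tau A}=e^\tau H$, the projections $1_{\R_\pm}(H)$ commute with $A$, and $|H|^{is}$ translates the spectrum of $A$ at unit speed. Write
\[
\chi(H)(H-z)^{-1}=\sum_\pm1_{\R_\pm}(H)\int p_\pm(s)|H|^{is}\,ds,
\]
where $p_\pm$ is the Fourier transform of $r\mapsto\chi(e^r)/(\pm e^r-z)$. If $\pm z=e^{i\vartheta}$ with $0<|\vartheta|<\pi$, this function is $(r-i\vartheta)^{-1}$ times a function that stays in a bounded subset of $C_c^\infty$. Hence $\|p_\pm\|_\infty\lesssim1$. As $E_j|H|^{is}E_l$ vanishes for $s$ outside an interval of length $2$,
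\[
\|E_j\chi(H)(H-z)^{-1}E_l\|\lesssim1 .
\]

It remains to check that $\sum_j\|E_j\chi(H)f\|\lesssim R^{1/2}\|f\|$ for $f$ supported in $A_R$. By \eqref{equiv}, the operators $\chi(H)|x|^{-1}$, $H\chi'(H)|x|^{-1}$ and $\chi(H)\nabla$ are bounded. Moreover $[A,\chi(H)]=iH\chi'(H)$. Therefore $g=\chi(H)f$ satisfies $\|g\|\lesssim\min(1,R)\|f\|$ and $\|Ag\|\lesssim R\|f\|$. We conclude with $\sum_j\|E_jg\|\lesssim\|g\|+\|g\|^{1/2}\|Ag\|^{1/2}$.
\end{proof}

\subsection{Function spaces}
A \emph{causal curve} is a $C^1$ map $\Gamma\colon\R\to\R^3$ with $|\Gamma'|\le1$. For Borel functions $g(t,x,v)$ and $h(x)$ with values in $[0,\infty]$, let
\[
\|g\|_{\cC}^2=\sup_\Gamma\int_\R g(s,\Gamma(s),\Gamma'(s))^2\,ds,\qquad\|h\|_Y^2=\sum_RR\,\sup_{A_R}h^2 .
\]
For $f(t,x,v)\ge0$ and for a spinor field $a(t,x)$ put
\[
\|f\|_{\cZ}=\inf\big\{\|g\|_\cC+\|h\|_Y:\ f\le g+h\text{ for a.e. }(t,x)\text{ and all }|v|\le1\big\},\qquad\|a\|_Z=\big\||a|_v\big\|_\cZ .
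\]
The functional $\|\cdot\|_\cZ$ is monotone and countably subadditive. It also has the Fatou property: take $h_n$ constant on each $A_R$, extract a pointwise convergent subsequence, and use $\liminf g_n$. Curves at rest give $\sup_x\|g(\cdot,x,0)\|_{L^2_t}\le\|g\|_\cC$, so $Z\subset L^2_{loc}$.

At the level of the charge we use the norms
\[
\|\phi\|_S=\|\phi\|_{L^\infty_tL^2_x}+\|\phi\|_{LE}+\sup_{\|a\|_Z\le1}\|\phi\wedge a\|_{L^2_{t,x}},\qquad
\|F\|_{S'}=\sup_{\|\phi\|_S\le1}\iint|\langle\phi,F\rangle| .
\]
Clearly
\begin{equation}\label{dual}
\|F\|_{S'}\le\|F\|_{L^1_tL^2_x},\qquad\|1_{A_R}F\|_{S'}\le R^{1/2}\|1_{A_R}F\|_{L^2_{t,x}} .
\end{equation}
By \eqref{null} and integration along null lines, a constant spinor cut off to a compact set is in $S$. Hence $S'\subset L^1_{loc}$. The norm of $S$ is lower semicontinuous for weak-$*$ convergence in $L^\infty_tL^2_x$. Multiplication by bounded scalar functions and convolution in time with integrable kernels are bounded on $Z$, $S$ and $S'$.

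Let $P_{\le\lambda}$ be the Fourier multiplier \emph{in time} with symbol $p(\tau/\lambda)$, where $p\in C_c^\infty((-2,2))$ is real, even and equal to $1$ on $[-1,1]$. We write $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$, $u_\lambda=P_\lambda u$ and $u_{\le\lambda}=P_{\le\lambda}u$. Put
\[
w(x)=1+|x|^{\delta-\frac12},\qquad d_\lambda(u)=\lambda\|u_\lambda\|_S+\|w(\lambda x)^{-1}u_\lambda\|_{L^\infty_xL^2_t}.
\]
The space $X$ consists of those $u\in C_b(\R;\dot H^1)$ such that $u_{\le\lambda}\to0$ in distributions as $\lambda\to0$ and
\[
\|u\|_X=\|u\|_{L^\infty_t\dot H^1}+\|\partial_tu\|_S+\|u\|_Z+\|d_\lambda(u)\|_{\ell^2}<\infty .
\]
This norm is lower semicontinuous under $L^2_{loc}$ convergence, so $X$ is a Banach space. Bernstein's inequality in time gives $|u_\lambda|\lesssim\lambda^{1/2}w(\lambda x)d_\lambda(u)$. Summing,
\begin{equation}\label{point}
|u_{\le\mu}(t,x)|\lesssim\mu^{1/2}w(\mu x)\,\tilde d_\mu(u),\qquad\tilde d_\mu(u)=\sum_{\lambda\le\mu}(\lambda/\mu)^\delta d_\lambda(u),
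\end{equation}
and $\|\tilde d_\mu(u)\|_{\ell^2}\lesssim\|u\|_X$.

\begin{definition}\label{def:adm}
A solution on $I$ is \emph{admissible} if $\|1_J(t)u_j\|_Z\to0$, $j=1,2$, whenever the interval $J\subset I$ shrinks to a point of $I$.
\end{definition}

A bound $|u_j|\le h(t)+C|x|^{-a}$ with $0\le a<\frac12$ implies this condition. Indeed $|x|^{-a}$ is the sum of a bounded function and a function with arbitrarily small $Y$ norm. Let $X_0\subset X$ be the closed subspace on which time translations act continuously. For $u\in X_0$ we have $u_{\le\mu}\to u$ in $X$ as $\mu\to\infty$. By \eqref{point}, elements of $X_0$ satisfy the condition in Definition \ref{def:adm}.

\section{Proofs of the linear estimates}\label{sec:lin}

\subsection{Estimates at the level of the charge}

\begin{prop}\label{prop:S}
We have $\|e^{-itH}f\|_S\lesssim\|f\|_{L^2}$. For $F\in S'$ the weak integral
\[
\G F(t)=-i\int_{-\infty}^te^{-i(t-s)H}F(s)\,ds
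\]
belongs to $C(\R;L^2)$, and $\|\G F\|_S\lesssim\|F\|_{S'}$. Moreover $e^{itH}\G F(t)$ has limits in $L^2$ as $t\to\pm\infty$, the limit at $-\infty$ being zero.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\phi\in C(\R;L^2)$ solve $(i\partial_t-H)\phi=F\in L^1_tL^2_x$. Fix $t_0$ and put $M=\|\phi(t_0)\|_{L^2}^2+2\iint|\langle\phi,F\rangle|$. We claim that
\begin{equation}\label{current}
\|\phi\|_S^2\lesssim M+\|\phi\|_{LE}^2 .
\end{equation}
Since $V$ is real, approximation by $H^1$ solutions gives
\begin{equation}\label{cont}
\partial_t|\phi|^2+\operatorname{div}\langle\phi,\sigma\phi\rangle=2\operatorname{Im}\langle\phi,F\rangle .
\end{equation}
In particular $\|\phi\|^2_{L^\infty_tL^2_x}\le M$. Let $G_\epsilon$ be a Gaussian approximate identity on $\R^3$, and set
\[
\varrho_\epsilon=G_\epsilon*|\phi|^2+\epsilon G_1,\qquad v_\epsilon=\varrho_\epsilon^{-1}\,G_\epsilon*\langle\phi,\sigma\phi\rangle .
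\]
The field $v_\epsilon$ and its spatial derivatives are continuous, and $|v_\epsilon|\le1$. Its integral curves $\Gamma_x$, with $\Gamma_x(t_0)=x$, are therefore causal. Integrating the mollified form of \eqref{cont} along them gives
\[
\int\sup_t\Big(\varrho_\epsilon(t,\Gamma_x(t))\det\nabla_x\Gamma_x(t)\Big)dx\le M+\epsilon .
\]
If $|a|_v\le g+h$, the change of variables $x\mapsto\Gamma_x(t)$ yields
\[
\iint\varrho_\epsilon\,(|a|_{v_\epsilon}-h)_+^2\le\iint\varrho_\epsilon\,g(t,x,v_\epsilon)^2\le(M+\epsilon)\|g\|_\cC^2 .
\]
By Fatou's lemma, $\iint|\phi|^2(|a|_{v_\phi}-h)_+^2\le M\|g\|_\cC^2$. Also $\|h\phi\|_{L^2_{t,x}}\le\|h\|_Y\|\phi\|_{LE}$. Now \eqref{null} gives \eqref{current}. With Lemma \ref{lem:LE}, this proves the homogeneous estimate.

\emph{Step 2.} Let $F\in L^2_{t,x}$ have compact support in time and let $\phi=\G F$. By Step 1 and Minkowski's inequality, $\phi\in S$. If $F$ is supported in $\R\times A_R$, then Lemma \ref{lem:LE} and \eqref{current} give $\|\phi\|_S\lesssim R^{1/2}\|F\|_{L^2_{t,x}}$. The same holds for the advanced solution. The dual of this last estimate is $\|\G F\|_{LE}\lesssim\|F\|_{S'}$, with no condition on the spatial support. Inserting it in \eqref{current}, we get
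\[
\|\phi\|_S^2\lesssim\|\phi\|_S\|F\|_{S'}+\|F\|_{S'}^2,
\]
hence $\|\phi\|_S\lesssim\|F\|_{S'}$.

\emph{Step 3.} For $F\in S'$ the weak integral converges absolutely by the homogeneous estimate. It is weakly continuous in $t$ and $e^{itH}\G F(t)$ tends weakly to $0$ at $-\infty$. The bound in $S$ follows by truncating $F$ and using lower semicontinuity.

For disjoint intervals $I_j$ we have $\|\sum_j1_{I_j}e^{-itH}f_j\|_S^2\lesssim\sum_j\|f_j\|_{L^2}^2$. By duality,
\[
\sum_j\Big\|\int_{I_j}e^{isH}F(s)\,ds\Big\|_{L^2}^2\lesssim\|F\|_{S'}^2 .
\]
Thus $e^{itH}\G F(t)$ has one-sided strong limits at every point of $[-\infty,\infty]$. The remaining assertions follow.
\end{proof}

\subsection{Integrals over light cones}
Given a vertex $(t,x)$, we write
\[
y=x-\rho\omega,\quad\rho>0,\quad\omega\in\mathbb S^2,\qquad[G](y)=G(t-\rho,y).
\]
We work with Borel representatives. Changing a representative alters the integrals below only on a null set of vertices. For a measurable family of sets $\Omega(x)\subset\mathbb S^2$ let
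\[
k_\Omega G(t,x,v)=\int_{\omega\in\Omega(x)}\big|(1+\sigma\cdot\omega)[G]\big|_v\frac{dy}\rho .
\]
We write $kG$ when $\Omega=\mathbb S^2$. We also put
\[
I_LG=\int_{L\le\rho<2L}|[G]|\,dy,\qquad\I G=\int|[G]|\frac{dy}{\rho^2}.
\]

\begin{lemma}\label{lem:ray}
If every $\Omega(x)$ has area at most $\eta^2$, then $\|k_\Omega G\|_\cC\lesssim\eta\|G\|_{S'}$.
\end{lemma}

\begin{proof}
Fix a causal curve $\Gamma$ and $0\le q\in L^2(\R)$. Put $\kappa=1-\Gamma'(s)\cdot\omega$. For fixed $y$, the function $s\mapsto s-|\Gamma(s)-y|$ is nondecreasing with derivative $\kappa$. Therefore
\[
\Psi(s,\rho,\omega)=(s-\rho,\Gamma(s)-\rho\omega)
\]
is injective on $\{\kappa>0\}$, with Jacobian $\kappa\rho^2$.

Choose unit spinors $e(\omega)$ with $v_{e(\omega)}=\omega$, measurably in $\omega$. Then $|(1+\sigma\cdot\omega)G|_{\Gamma'(s)}=2\kappa^{1/2}|\langle e(\omega),G\rangle|$. Define $\phi$ by
\[
\phi\circ\Psi=q(s)\,\kappa^{-1/2}\rho^{-1}e(\omega)\qquad\text{for }\kappa>0,\ \omega\in\Omega(\Gamma(s)),
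\]
and $\phi=0$ elsewhere. Changing variables,
\[
\int q(s)\,k_\Omega G(s,\Gamma(s),\Gamma'(s))\,ds=2\iint|\langle\phi,G\rangle| .
\]
It remains to show $\|\phi\|_S\lesssim\eta\|q\|_{L^2}$. For every Borel $f\ge0$,
\[
\iint|\phi|^2f(t,y,v_\phi)^2=\int q(s)^2\int_{\Omega(\Gamma(s))}\int_0^\infty f(s-\rho,\Gamma(s)-\rho\omega,\omega)^2\,d\rho\,d\omega\,ds .
\]
The inner integral is along a null ray, so it is at most $\|f\|_\cC^2$. If $f=h(y)$, it is $O(\|h\|_Y^2)$, because a line meets $A_R$ in length $O(R)$. The choices $f=f(t)$, $f=1_{A_R}$, and $f=g$, $f=h$ with $|a|_v\le g+h$ control the three parts of $\|\phi\|_S$.
\end{proof}

\begin{lemma}\label{lem:shell}
If $G\in L^2_{t,x}$ has time frequencies $|\tau|\lesssim\lambda$, then its representative continuous in $t$ satisfies
\[
\|I_LG\|_\cC\lesssim L^{3/2}\log^{1/2}(2+\lambda L)\,\|G\|_{L^2_{t,x}} .
\]
\end{lemma}

\begin{proof}
Let $\Gamma,\kappa$ be as above. Put $\epsilon=(1+\lambda L)^{-1}$ and $t_y(s)=s-|\Gamma(s)-y|$. We claim that
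\[
\int_{\{s:\,|\Gamma(s)-y|\le2L\}}(\kappa+\epsilon)|G(t_y(s),y)|^2\,ds\lesssim\|G(\cdot,y)\|_{L^2_t}^2 .
\]
For the term with $\kappa=t_y'$ this is a change of variable. For the other term, partition $\R$ into intervals $J$ of length $1/\lambda$. Then $\sum_J\sup_J|G(\cdot,y)|^2\lesssim\lambda\|G(\cdot,y)\|^2_{L^2_t}$, and the relevant $s$ with $t_y(s)\in J$ form a set of measure at most $\lambda^{-1}+2L$. This proves the claim. The lemma follows from the Cauchy--Schwarz inequality, since $\int_{L\le\rho<2L}(\kappa+\epsilon)^{-1}dy\lesssim L^3\log(2+\lambda L)$.
\end{proof}

\subsection{A parametrix with the Coulomb phase}
For a real potential $U$ put $\theta_U(x,y)=\int_0^\rho U(x-r\omega)\,dr$ and
\[
\K_UF(t,x)=-\frac i{4\pi}\int e^{-i\theta_U}\Big(\frac{(1+\sigma\cdot\omega)[\partial_tF]}\rho+\frac{\sigma\cdot\omega\,[F]}{\rho^2}\Big)dy .
\]
For $x\neq0$ the phase $\theta_V$ is finite except on one ray. Whatever the phase,
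\begin{equation}\label{Kbound}
|\K_UF|_v\lesssim k(\partial_tF)+\I F .
\end{equation}
The next proposition is the key step. It shows that $\K_V$ approximates $\G$ with a power gain in the distance from the nucleus.

\begin{prop}\label{prop:par}
Let $F$ have time frequencies $\frac12\le|\tau|\le2$, and assume that
\[
\|F\|_{S'}+\|(1+|x|^{-\delta})F\|_{L^2_{t,x}}\le1 .
\]
For every $R$ there is $g_R$ such that $1_{A_R}|\G F-\K_VF|_v\le g_R$ for a.e.\ $(t,x)$ and all $v$, and
\[
\|g_R\|_\cC\lesssim\Theta(R):=\begin{cases}R^{\delta-1/2},&R\le1,\\R^{-1/15},&R\ge1.\end{cases}
\]
\end{prop}

\begin{proof}
\emph{Step 1: weighted bounds.} Let $u=\G F$. By Proposition \ref{prop:S}, $\|u\|_S+\|\partial_tu\|_S\lesssim1$. Both $u$ and $F$ are smooth in $t$ with values in $L^2$. Hence $u(t)\in H^1$ and $Hu=i\partial_tu-F$.

Fix a smooth $\chi$ with $0\le\chi\le1$, supported in the unit ball and equal to $1$ for $|x|\le\frac12$. Apply \eqref{weighted} to $\chi u(t)$, and use the $LE$ bounds for $u$ and $\partial_tu$. For $|x|\ge\frac12$ use the $LE$ bound for $u$ directly. We find that $G=(F,u/|x|)$ satisfies
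\begin{equation}\label{G}
\|(1+|x|^{-\delta})G\|_{L^2_{t,x}}\lesssim1 .
\end{equation}

\emph{Step 2: representation formula.} Let $0<\eta\le\frac14$, to be chosen. Split
\[
V=U+W,\qquad W(y)=\chi\big(y/(\eta R)\big)V(y),
\]
so that $(i\partial_t-U-D)u=F':=F+Wu$. We claim that, with $\theta=\theta_U$,
\begin{equation}\label{rep}
u=\K_UF'+\int\big(b_1[F']+b_2[u]\big)\frac{dy}\rho,
\end{equation}
where the matrices $b_j(x,y)$ satisfy
\[
|b_1|\lesssim|U|+|\nabla_y\theta|,\qquad|b_2|\lesssim U^2+|\nabla U|+|\nabla_y\theta|^2+\rho^{-2}|\Delta_\omega\theta| .
\]

We first prove \eqref{rep} for any smooth $u$ that vanishes for $t\ll0$, with $F'=(i\partial_t-U-D)u$. The general case is treated in Step 4. Applying $i\partial_t-U+D$ gives
\[
(\Delta-\partial_t^2-2iU\partial_t)u=B:=(i\partial_t-U+D)F'-(U^2+i\sigma\cdot\nabla U)u .
\]
Since $\nabla_y[u]=[\nabla u]+\omega[\partial_tu]$, on the cone this reads
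\[
\Delta_y[u]+\frac2\rho\,\partial_\rho\big(\rho[\partial_tu]\big)-2iU[\partial_tu]=[B].
\]
Multiply by $E=e^{-i\theta}/(4\pi\rho)$ and integrate in $y$. Because $\partial_\rho\theta=U$, the second and third terms on the left combine to $(2\pi\rho^2)^{-1}\partial_\rho(e^{-i\theta}\rho[\partial_tu])$, whose integral vanishes. For the first term we use
\[
\Delta_yE=-\delta_x+\frac1{4\pi\rho}\big(\partial_\rho^2+\rho^{-2}\Delta_\omega\big)e^{-i\theta}.
\]
On the right we use $[DF']=D[F']+i\sigma\cdot\omega[\partial_tF']$ and $\nabla_yE=(\omega/\rho-i\nabla_y\theta)E$. An integration by parts gives
\[
-\int E\,[(i\partial_t-U+D)F']\,dy=\K_UF'+\int E\,(U-\sigma\cdot\nabla_y\theta)[F']\,dy .
\]
This proves \eqref{rep}.

\emph{Step 3: estimate of the errors.} Let $x\in A_R$. We have $|\nabla^jU(y)|\lesssim(\eta R+|y|)^{-1-j}$ and $\eta R+|x-r\omega|\gtrsim\eta(R+r)$. Differentiating under the integral sign,
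\[
\eta^2|\nabla_\omega\theta|+\eta^3|\Delta_\omega\theta|\lesssim\int_0^\rho\frac{r\,dr}{(R+r)^2}\lesssim\frac{\rho^2\ell(\rho)}{(R+\rho)^2},\qquad\ell(\rho)=\log(2+\rho/R).
\]
Hence $|b_1|+(R+\rho)|b_2|\lesssim\eta^{-4}\ell(\rho)^2(R+\rho)^{-1}$.

For $r\le R/2$ let $\Omega_r(x)$ be the set of $\omega$ such that the ray $\{x-\rho\omega\}$ meets $\{|y|\le r\}$. Its area is $O(r^2/R^2)$. We have $\theta_U=\theta_V$ and $W(y)=0$ unless $\omega\in\Omega_{\eta R}(x)$ and $\rho\ge R/2$. Also $|y|\lesssim R+\rho$. Thus \eqref{rep} gives
\begin{align*}
|u-\K_VF|_v\lesssim{}&k_{\Omega_{\eta R}}(\partial_tF)+\sum_{R'\le\eta R}k_{\Omega_{2R'}}\big(1_{A_{R'}}|y|^{-1}\partial_tu\big)\\
&+\eta^{-4}\sum_L\frac{\ell(L)^2}{L(R+L)}\,I_L\big(1_{|y|\lesssim R+L}\,G\big).
\end{align*}
We take for $g_R$ a constant multiple of the right side, restricted to $x\in A_R$.

By \eqref{dual}, $\|1_{A_{R'}}|y|^{-1}\partial_tu\|_{S'}\le\|\partial_tu\|_{LE}\lesssim1$. So Lemma \ref{lem:ray} bounds the $\cC$ norm of the first line by $C\eta+C\sum_{R'\le\eta R}R'/R\lesssim\eta$. By Lemma \ref{lem:shell} and \eqref{G}, the $\cC$ norm of the second line is at most a constant times
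\[
\eta^{-4}\sum_L\ell(L)^2\frac{L^{1/2}}{R+L}\log^{1/2}(2+L)\min\{1,(R+L)^\delta\}\lesssim\eta^{-4}\sum_L\frac{\ell(L)^2L^{1/2}}{(R+L)^{1-\delta}}\lesssim\eta^{-4}R^{\delta-\frac12}.
\]
Choosing $\eta=\frac14\min\{1,R^{-1/15}\}$ gives the stated bound, since $\delta\le\frac1{10}$.

\emph{Step 4: justification of \eqref{rep}.} The potential $U$ is smooth, and the kernels are locally $O(\rho^{-2})$. By mollification, \eqref{rep} therefore holds whenever $u$ vanishes for $t\ll0$ and $u,\partial_tu,F',\partial_tF'\in L^2_{loc}$. Apply it to $\zeta(t/T)u$, where $\zeta$ is smooth, $\zeta=0$ on $(-\infty,-2]$ and $\zeta=1$ on $[-1,\infty)$. Then let $T\to\infty$.

For fixed $R$ and $\eta$, all kernels except the one acting on $\partial_tF'$ are $O(\rho^{-2}\ell^2)$, when $u$ is written as $|y|\cdot u/|y|$. This function lies in $L^1+L^2(\R^3)$. Together with Lemma \ref{lem:ray}, used as in Step 3, this shows that the integrals in \eqref{rep} converge absolutely almost everywhere. So the terms with no derivative on $\zeta$ converge by dominated convergence.

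The other terms add $O(T^{-1/2})$ to $F'$ in $L^2_{t,x}$. They add $o(1)$ to $\partial_tF'$ in $L^1_tL^2_x$, because $F'\in L^2_{t,x}$ and $\|\partial_tu(t)\|_{L^2}\to0$ as $t\to-\infty$. By Young's inequality and Lemma \ref{lem:ray}, their contribution tends to $0$ in $L^2(\R\times A_R)$.
\end{proof}

\subsection{Estimates at the critical level and proof of Theorem \ref{thm:bil}}
Define
\[
n_\lambda(F)=\lambda\|F_\lambda\|_{S'}+\lambda^{1/2}\|(1+|\lambda x|^{-\delta})F_\lambda\|_{L^2_{t,x}}+\sup_{x\neq0}\frac1{w(\lambda x)}\int\frac{\|F_\lambda(\cdot,y)\|_{L^2_t}}{|x-y|^2}\,dy .
\]
The space $\cN$ consists of those $F\in C_b(\R;L^2)$ such that $F_{\le\lambda}\to0$ in distributions as $\lambda\to0$ and
\[
\|F\|_\cN=\|F\|_{L^\infty_tL^2_x}+\|\partial_tF\|_{S'}+\|\I F\|_\cZ+\|n_\lambda(F)\|_{\ell^2}<\infty .
\]
The dyadic scalings $u\mapsto\lambda^{1/2}u(\lambda\,\cdot)$ and $F\mapsto\lambda^{3/2}F(\lambda\,\cdot)$ preserve the norms of $X$ and $\cN$, and shift the sequences $d$ and $n$.

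\begin{prop}\label{prop:inh}
For $F\in\cN$ let $\cS F=H^{-1}(i\G\partial_tF-F)$. Then $(i\partial_t-H)\cS F=F$ and $\|\cS F\|_X\lesssim\|F\|_\cN$.
\end{prop}

\begin{proof}
Let $u=\cS F$. By Proposition \ref{prop:S} and \eqref{equiv}, $u\in C_b(\R;\dot H^1)$ with the required bound. Since $\G\partial_tF\in LE$, we have $Hu_{\le\lambda}\to0$ weak-$*$ in $L^\infty_tL^2_x$ as $\lambda\to0$, and so $u_{\le\lambda}\to0$. The equation for $\G F_\lambda$ shows that $u_\lambda=\G F_\lambda$. Summing over $\lambda$ gives $\partial_tu=\G\partial_tF$. This yields the equation and the bound for $\|\partial_tu\|_S$.

Let $r_\lambda=u_\lambda-\K_VF_\lambda$ and $n_\lambda=n_\lambda(F)$. By Proposition \ref{prop:par} and scaling,
\[
1_{A_R}|r_\lambda|_v\le g_{\lambda,R},\qquad\|g_{\lambda,R}\|_\cC\lesssim\Theta(\lambda R)\,n_\lambda,
\]
with $g_{\lambda,R}$ supported in $x\in A_R$. On $A_R$ we have $\Theta(\lambda R)\lesssim w(\lambda x)$. Test this bound and \eqref{Kbound} on curves at rest, and use Lemma \ref{lem:ray} and Proposition \ref{prop:S}. We obtain $d_\lambda(u)\lesssim n_\lambda$.

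It remains to bound $\|u\|_Z$. Bernstein's inequality gives $|r_\lambda|\lesssim\lambda^{1/2}\Theta(\lambda R)n_\lambda$ on $A_R$. Hence $\sum_\lambda|r_\lambda|_v\lesssim h+g$, where
\[
h=\sum_R1_{A_R}R^{-1/2}\sum_{\lambda\le1/R}(\lambda R)^\delta n_\lambda,\qquad g=\sum_R\sum_{\lambda>1/R}g_{\lambda,R}.
\]
The shells are disjoint, so Schur's test gives
\[
\|h\|_Y^2+\|g\|_\cC^2\lesssim\sum_R\Big(\sum_\lambda\min\{(\lambda R)^\delta,(\lambda R)^{-1/15}\}\,n_\lambda\Big)^2\lesssim\sum_\lambda n_\lambda^2 .
\]

The main terms are summed before they are estimated. The operator $P^{(j)}=P_{\le2^j}-P_{\le2^{-j}}$ has a kernel bounded in $L^1$ uniformly in $j$. So \eqref{Kbound} and Lemma \ref{lem:ray} give
\[
\|\K_VP^{(j)}F\|_Z\lesssim\|\partial_tF\|_{S'}+\|\I F\|_\cZ .
\]
Therefore $\|P^{(j)}u\|_Z\lesssim\|F\|_\cN$. By \eqref{point} and the continuity of $u$, $P^{(j)}u\to u$ in $L^2_{loc}$. The Fatou property concludes the proof.
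\end{proof}

\begin{lemma}\label{lem:H1}
We have
\[
\|F\|_\cN\lesssim\|F\|_{H^1(\R^4)}+\|\partial_tF\|_{L^1_tL^2_x}+\big\|\lambda\|F_\lambda\|_{L^1_tL^2_x}\big\|_{\ell^2}.
\]
In particular, $\|F\|_\cN\lesssim\|F\|_{H^1(\R^4)}$ if $F$ vanishes for $|t|\ge3$.
\end{lemma}

\begin{proof}
The $S'$ norms are covered by \eqref{dual}. For the other terms let $\|F\|_{H^1(\R^4)}=1$. Then $F\in C_b(\R;L^2)$ and $\|F_\lambda\|_{L^2_{t,x}}\lesssim\min\{1,\lambda^{-1}\}$. By the inequalities of Hardy and H\"older, the second term of $n_\lambda$ is $O(\min\{\lambda^{1/2-\delta},\lambda^{-1/2}\})$. The third is $O(\|F_\lambda\|_{L^2_tH^1_x})$, since $|y|^{-2}\in L^{6/5}+L^2$. Both are square summable.

By Lemma \ref{lem:shell}, the region $\rho\ge1$ contributes to $\|\I F\|_\cZ$ at most a constant times
\[
\|F_{\le1}\|_{L^2_{t,x}}+\sum_{\lambda>1}\log^{1/2}(2+\lambda)\|F_\lambda\|_{L^2_{t,x}}\lesssim1 .
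\]
For $\rho<1$ we use $\int_{\mathbb S^2}|f(x-\rho\omega)|\,d\omega\lesssim\rho^{-1/2}\|\nabla f\|_{L^2}$. It bounds this part of $\I F$ by $\int_0^1\rho^{-1/2}\|\nabla F(t-\rho)\|_{L^2}\,d\rho$, an $L^2$ function of $t$ alone.

Finally let $F$ vanish for $|t|\ge3$. The decay of the kernel of $P_\lambda$ gives $\|F_\lambda\|_{L^1_tL^2_x}\lesssim\|F_\lambda\|_{L^2_{t,x}}+\lambda^{-2}$ for $\lambda\ge1$. For $\lambda\le1$ this norm is $O(1)$.
\end{proof}

\begin{prop}\label{prop:hom}
If $f\in\dot H^1$, then $e^{-itH}f\in X_0$ and $\|e^{-itH}f\|_X\lesssim\|f\|_{\dot H^1}$.
\end{prop}

\begin{proof}
By density we may assume that $f$ has compact spectral support in $\R\setminus\{0\}$. Let $u=e^{-itH}f$. Choose $\zeta$ with $\zeta(-\infty)=0$, $\zeta(+\infty)=1$ and $\widehat{\zeta'}\in C_c^\infty$. Put $\zeta_T(t)=\zeta(T+t/T)$ and $F^T=i\zeta_T'u$. For large $T$ the time frequencies of $F^T$ stay in a fixed compact subset of $\R\setminus\{0\}$. Hence $\cS F^T=\G F^T=\zeta_Tu$.

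As $T\to\infty$ we have $\|F^T\|_{H^1(\R^4)}\to0$ and
\[
\|\partial_tF^T\|_{L^1_tL^2_x}\lesssim\|Hf\|_{L^2}+o(1),\qquad\|P_\lambda F^T\|_{L^1_tL^2_x}\lesssim\|1_{[\lambda/2,2\lambda]}(|H|)f\|_{L^2}+o(1).
\]
Here we used $\|\zeta_T''\|_{L^1}\to0$ to commute $P_\lambda$ with $\zeta_T'$, and only finitely many $\lambda$ occur. Lemma \ref{lem:H1} and Proposition \ref{prop:inh} give $\|\zeta_Tu\|_X\lesssim\|f\|_{\dot H^1}+o(1)$. Since $\zeta_T\to1$ locally uniformly, the estimate follows by lower semicontinuity. Applied to $e^{-isH}f-f$, it shows that $u\in X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bil}]
Let $(u_1,u_2)$ and $(u_1',u_2')$ correspond to $e^{-it\D_\nu}f$ and $e^{-it\D_\nu}g$. The modulus of the bilinear form is at most $|u_1\wedge u_2'|+|u_2\wedge u_1'|$. By definition, $\|u_j\wedge u_l'\|_{L^2_{t,x}}\le\|u_j\|_S\|u_l'\|_Z$. We conclude by Propositions \ref{prop:S} and \ref{prop:hom}.
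\end{proof}

\section{Nonlinear application}\label{sec:nl}

\subsection{The trilinear estimate}
We have $|\langle\phi,Q(a,b,c)\rangle|=|a\wedge b|\,|c\wedge\phi|$. By \eqref{fierz} this is also at most $|b\wedge c|\,|a\wedge\phi|+|c\wedge a|\,|b\wedge\phi|$. Consequently
\begin{equation}\label{tri0}
\|Q(a,b,c)\|_{S'}\lesssim\|a\|_S\|b\|_Z\|c\|_Z,
\end{equation}
and the same holds with the $S$ norm placed on $b$ or on $c$.

\begin{prop}\label{prop:tri}
For $a,b,c\in X$ we have $\|Q(a,b,c)\|_\cN\lesssim\|a\|_X\|b\|_X\|c\|_X$.
\end{prop}

\begin{proof}
Assume that the three norms are $1$. Put $F=Q(a,b,c)$ and $\tilde d_\mu=\tilde d_\mu(a)+\tilde d_\mu(b)+\tilde d_\mu(c)$, so that $\sum\tilde d_\mu^2\lesssim1$. The embedding $\dot H^1\subset L^6$ controls $F$ in $C_b(\R;L^2)$. The Leibniz rule and \eqref{tri0} control $\|\partial_tF\|_{S'}$.

\emph{Step 1: decomposition.} By \eqref{point}, $Q(a_{\le\mu},b_{\le\mu},c_{\le\mu})\to0$ in $L^\infty_tL^2_{loc}$ as $\mu\to0$. Hence
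\[
F=\sum_\mu Q^\mu,\qquad Q^\mu=Q(a_{\le\mu},b_{\le\mu},c_{\le\mu})-Q(a_{\le\mu/2},b_{\le\mu/2},c_{\le\mu/2}).
\]
Each $Q^\mu$ is a sum of three terms. In each term one argument carries $P_\mu$, and the other two carry $P_{\le\mu}$ or $P_{\le\mu/2}$. The time frequencies of $Q^\mu$ are at most $6\mu$, so $F_\lambda=\sum_{\mu\ge\lambda/12}P_\lambda Q^\mu$. We claim that, for $\mu\ge\lambda/12$,
\begin{align}
\|Q^\mu\|_{S'}&\lesssim\mu^{-1}\tilde d_\mu,\label{Q1}\\
\|(1+|\mu x|^{-\delta})Q^\mu\|_{L^2_{t,x}}&\lesssim\mu^{-1/2}\tilde d_\mu^{\,2},\label{Q2}\\
\|P_\lambda Q^\mu(\cdot,x)\|_{L^2_t}&\lesssim(\lambda\mu)^{1/2}w(\mu x)^3\,\tilde d_\mu .\label{Q3}
\end{align}

Estimate \eqref{Q1} follows from \eqref{tri0}. Next, \eqref{point} gives
\begin{equation}\label{Q4}
\|Q^\mu(\cdot,x)\|_{L^2_t}\lesssim\mu\,w(\mu x)^3\tilde d_\mu^{\,3}.
\end{equation}
This implies \eqref{Q2} on $|x|\le1/\mu$, because $|x|^{-\delta}w^3\in L^2_{loc}$. On $|x|\ge1/\mu$, the second identity in \eqref{fierz} lets us place the argument carrying $P_\mu$ inside the wedge product. That product has $L^2_{t,x}$ norm $O(\mu^{-1}\tilde d_\mu)$, and the remaining factor is $O(\mu^{1/2}\tilde d_\mu)$. This proves \eqref{Q2}.

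For $\mu\le8\lambda$, \eqref{Q3} follows from \eqref{Q4}. For $\mu>8\lambda$, $P_\lambda$ annihilates the terms in which two arguments carry $P_{\le\mu/16}$. The other terms have two factors of frequency $\simeq\mu$, so their $L^1_t$ norm is $O(\mu^{1/2}w(\mu x)^3\tilde d_\mu)$. Bernstein's inequality from $L^1_t$ to $L^2_t$ gives \eqref{Q3}.

By \eqref{Q2}, $F$ is the sum of an $L^2_{t,x}$ function and a bounded $L^2_x$-valued function that is arbitrarily small in $L^\infty_tL^2_{loc}$. Therefore $F_{\le\lambda}\to0$ as $\lambda\to0$.

\emph{Step 2: the sequence $n_\lambda(F)$.} Let $f(y)=\|P_\lambda Q^\mu(\cdot,y)\|_{L^2_t}$. On $|y|\ge1/\mu$ we use \eqref{Q2}, \eqref{Q3} and the inequality $\||y|^{-2}*f\|_\infty\lesssim\|f\|_\infty^{1/3}\|f\|_2^{2/3}$. This gives
\[
\int_{|y|\ge1/\mu}\frac{f(y)}{|x-y|^2}\,dy\lesssim(\lambda/\mu)^{1/6}\tilde d_\mu .
\]
On $|y|\le1/\mu$ we use \eqref{Q3} and
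\begin{equation}\label{wcube}
\int_{|y|\le1}\frac{w(y)^3}{|x-y|^2}\,dy\lesssim w(x).
\end{equation}
The contribution of this region is $O((\lambda/\mu)^{1/2}w(\mu x)\tilde d_\mu)$, and $w(\mu x)\lesssim w(\lambda x)$. The first two terms of $n_\lambda(F)$ are handled by \eqref{Q1} and \eqref{Q2}, with gains $\lambda/\mu$ and $(\lambda/\mu)^{1/2-\delta}$. Altogether
\[
n_\lambda(F)\lesssim\sum_{\mu\ge\lambda/12}(\lambda/\mu)^{1/6}\tilde d_\mu,
\]
which is bounded in $\ell^2$.

\emph{Step 3: the term $\I F$.} It suffices to prove $\|\I Q^\mu\|_\cZ\lesssim\tilde d_\mu^{\,2}$. By scaling we take $\mu=1$, and we split the integral into three regions.

The region $\rho\ge1$ contributes $O(\tilde d_1^{\,2})$ in $\cC$, by Lemma \ref{lem:shell} and \eqref{Q2}.

In the region $\rho<1$, $|y|\le1$, we have $|Q^1|\lesssim\tilde d_1^{\,3}w^3$. By \eqref{wcube} the contribution is $O(\tilde d_1^{\,3})\,w(x)1_{|x|\le2}$, and $w1_{|x|\le2}\in Y$.

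In the region $\rho<1$, $|y|>1$, we use \eqref{null} and \eqref{point}. For every $v$ they give $|Q^1|\lesssim\tilde d_1^{\,2}\sum|a'|_v$, where $a'$ runs over the finitely many truncations of $a$ and $b$ that occur in $Q^1$. Write $|a'|_v\le g+h$ with $\|g\|_\cC+\|h\|_Y\lesssim1$. The function
\[
(t,x,v)\mapsto\int_0^1\!\int_{\mathbb S^2}g(t-\rho,x-\rho\omega,v)\,d\omega\,d\rho
\]
has $\cC$ norm $O(1)$, because translates of causal curves are causal. The contribution of $h$ is at most $4\pi\sup\{h(y):|y|>1,\ |x-y|<1\}$, which has $Y$ norm $O(1)$.
\end{proof}

From now on $u=(u_1,u_2)$, $H=H_\nu\oplus H_{-\nu}$, and all operators and norms act componentwise. We write $F(u)$ for the cubic part of \eqref{sys} and $f$ for the initial datum.

\begin{lemma}\label{lem:uniq}
Let $K\subset[0,T]\times\R^3$ contain the part in $t\ge0$ of the backward light cone of each of its points. Let $u,u'$ be solutions on $[0,T]$, with values in $H^1$ if $m\ne0$. Assume that $u(0)-u'(0)$ is in $L^2$ and vanishes on $K\cap\{t=0\}$. If $\|1_Ku\|_Z+\|1_Ku'\|_Z+|m|T$ is small enough, then $u=u'$ on $K$. In particular, admissible solutions are unique.
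\end{lemma}

\begin{proof}
The difference $\phi=u-u'$ lies in $C([0,T];L^2)$, and $G=(i\partial_t-H)\phi\in L^1_tL^2_x$. Identity \eqref{cont} implies that the linear flow propagates with speed at most one. Hence $1_K\phi=1_K\G(1_KG)\in S$. By Proposition \ref{prop:S}, \eqref{tri0} and \eqref{dual},
\[
\|1_K\phi\|_S\lesssim\big((\|1_Ku\|_Z+\|1_Ku'\|_Z)^2+|m|T\big)\|1_K\phi\|_S ,
\]
so $1_K\phi=0$. The argument also works backward in time. For the last assertion, apply it on short time slabs: the set of times at which two admissible solutions agree is open and closed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gwp}}
\emph{Step 1: existence and uniqueness.} Let
\begin{equation}\label{Phi}
\Phi(u)=e^{-itH}\big(f-\cS F(u)(0)\big)+\cS F(u).
\end{equation}
The maps $F$ and $\cS$ commute with time translations. So Propositions \ref{prop:inh}, \ref{prop:hom} and \ref{prop:tri} show that $\Phi$ maps $X_0$ to itself, with
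\[
\|\Phi(u)\|_X\le C\|f\|_{\dot H^1}+C\|u\|_X^3,\qquad\|\Phi(u)-\Phi(u')\|_X\le C(\|u\|_X+\|u'\|_X)^2\|u-u'\|_X .
\]
For small $\varepsilon$, $\Phi$ is a contraction on the ball of radius $2C\varepsilon$ in $X_0$. Its fixed point is an admissible global solution and is a Lipschitz function of $f$. Uniqueness follows from Lemma \ref{lem:uniq}.

\emph{Step 2: scattering.} We first show that $\|e^{-itH}g\|_{L^6}\to0$ as $|t|\to\infty$, for every $g\in\dot H^1$. By density we may assume that $g$ has compact spectral support in $\R\setminus\{0\}$ and contains finitely many partial waves. Then \eqref{point} and the radial Sobolev inequality give $|e^{-itH}g|\le C_g\min\{w(x),|x|^{-1}\}\in L^6$. For almost every $x$, the function $t\mapsto e^{-itH}g(x)$ is in $L^2$ and has bounded frequencies, so it tends to $0$. Dominated convergence proves the claim.

For the solution $u$ we have $i\partial_tu=e^{-itH}\phi_0+i\G\partial_tF(u)$ for some $\phi_0\in L^2$. By Proposition \ref{prop:S}, $e^{itH}i\partial_tu(t)$ converges in $L^2$ as $t\to\pm\infty$. We write the limits as $Hf^\pm$, with $f^\pm\in\dot H^1$. Since $Hu=i\partial_tu-F(u)$,
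\begin{equation}\label{scat}
\|u(t)-e^{-itH}f^\pm\|_{\dot H^1}\lesssim o(1)+\|u(t)\|_{L^6}^3 .
\end{equation}
It follows that $\|u(t)\|_{L^6}\lesssim o(1)+\varepsilon^2\|u(t)\|_{L^6}$. Thus $\|u(t)\|_{L^6}\to0$, and \eqref{scat} gives scattering. \qed

\subsection{Proof of Theorem \ref{thm:lwp}}
\emph{Step 1: small mass and small data.} Let $\zeta\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$. In \eqref{Phi} replace $F(u)$ by $F(u)-m\zeta(t)(u_2^\sharp,u_1^\sharp)$. Integrating $\partial_tu$ in time gives
\[
\|\zeta u\|_{H^1(\R^4)}\lesssim\|u(0)\|_{L^2}+\|u\|_X .
\]
By Lemma \ref{lem:H1}, $\cS$ maps the new term into $X_0$, with norm $O(|m|)(\|u(0)\|_{L^2}+\|u\|_X)$. If $|m|$ and $\|f\|_{H^1}$ are small, $\Phi$ is thus a contraction on $\{u\in X_0:u(0)=f,\ \|u\|_X\le C\|f\|_{H^1}\}$, for a suitable $C$. The fixed point solves \eqref{sys} for $|t|\le1$. As an element of $X\cap C([-1,1];H^1)$ it is a Lipschitz function of $f\in H^1$.

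\emph{Step 2: rescaling.} Let $m$ and $f\in H^1$ be arbitrary. Rescaling replaces them by $rm$ and $f^r=r^{1/2}f(r\,\cdot)$. For $j\in\mathbb Z^3$ let $\chi_j$ be translates of a fixed cutoff, equal to $1$ on $B(j,3)$ and supported in $B(j,4)$. Then
\[
\|\chi_jf^r\|_{H^1}\lesssim\|\nabla f\|_{L^2(B(rj,4r))}+\|f\|_{L^6(B(rj,4r))}.
\]
For small $r$, both $rm$ and these norms are small enough for Step 1, uniformly in $j$. This remains true, with the same $r$, in an $H^1$ neighbourhood of $f$.

\emph{Step 3: patching.} Let $u^j$ be the solution with datum $\chi_jf^r$. By Lemma \ref{lem:uniq}, $u^j=u^l$ on the set where $|t|\le1$ and $|t|+\max\{|x-j|,|x-l|\}<3$. Take a partition of unity formed by translates $\varphi_j$ supported in $B(j,2)$. Then $u=\sum_j\varphi_ju^j$ equals $u^j$ on $[-1,1]\times B(j,2)$, so it solves the rescaled equation.

Since $\sum_j\|\chi_jg\|_{H^1}^2\lesssim\|g\|_{H^1}^2$, we have $u\in C([-1,1];H^1)$, with Lipschitz dependence on $f$. Finally $|u|_v^2\le\sum_j|u^j|_v^2$, which gives $\|1_Ju\|_Z^2\lesssim\sum_j\|1_Ju^j\|_Z^2$. By dominated convergence $u$ is admissible. Undoing the scaling proves the theorem with $T=r$. \qed

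\subsection{Proof of Theorem \ref{thm:ill}}\label{sec:ill}
Here $0<\gamma=\sqrt{1-\nu^2}<\frac12$. For $\xi\in\C^4$ the function
\[
\Xi_\xi(x)=|x|^{\gamma-1}\Big(1+\frac{i\nu}{1+\gamma}\,\alpha\cdot\frac x{|x|}\Big)\xi
\]
solves $\D_\nu\Xi_\xi=0$ for $x\ne0$. Let $\chi$ be a smooth cutoff equal to $1$ near the origin. We use the known description of the distinguished extension \cite[Appendix A]{ELS}:
\[
\operatorname{dom}\D_\nu=H^1\oplus\{\chi\,\Xi_\xi:\xi\in\C^4\}.
\]
The map $(\phi,\xi)\mapsto\phi+\chi\Xi_\xi$ is bounded and bijective, so both components are continuous for the graph norm.

By \eqref{sys}, the polynomial $N$ is not identically zero. The matrix in the definition of $\Xi_\xi$ is invertible. Hence the set of $\xi$ with $N(\Xi_\xi)\not\equiv0$ is open and dense. The data whose singular part corresponds to such a $\xi$ form an open dense subset of $\operatorname{dom}\D_\nu$.

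Suppose that such a datum has a solution $\psi(t)=\phi(t)+\chi\Xi_{\xi(t)}$, with $\phi\in C([0,T];H^1)$ and $\xi$ continuous. For $\zeta\in C_c^\infty((0,T))$, the equation shows that
\[
h=\int\zeta N(\psi)\,dt=-\int\big(i\zeta'+\zeta(\D_\nu+m\beta)\big)\psi\,dt\in L^2(\R^3).
\]
We rescale around the origin. As $R\to0$,
\[
\|R^{1-\gamma}\phi(t,R\,\cdot)\|_{L^6}=R^{\frac12-\gamma}\|\phi(t)\|_{L^6}\to0,\qquad\|R^{3-3\gamma}h(R\,\cdot)\|_{L^2}=R^{\frac32-3\gamma}\|h\|_{L^2}\to0 .
\]
The first limit gives $R^{1-\gamma}\psi(t,R\,\cdot)\to\Xi_{\xi(t)}$ in $L^6(A_1)$, uniformly in $t$. As $N$ is cubic, the second limit then gives $\int\zeta(t)N(\Xi_{\xi(t)})\,dt=0$ on $A_1$. Since $\zeta$ is arbitrary and $\xi$ is continuous, $N(\Xi_{\xi(0)})$ vanishes on $A_1$, and by homogeneity everywhere. This contradicts the choice of the datum. \qed

\end{document}
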